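# The Electroweak Phase Transition in Unified Supergravity Models with Extra Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the electroweak phase transition in supergravity models with two Higgs doublets and an arbitrary sector of singlets and vector-like leptons, whose couplings stay finite up to the unification scale. We bound the one-loop potential analytically, with exact thermal functions, uniformly in the number of fields, their mixings and phases, and $\tan\beta$. Colored superpartners and the second Higgs doublet are taken to be heavy and the trilinear couplings moderate. The colorless fermions may have any mass. For $m_h=125$ GeV no transition protects $B+L$ if the scalar mass parameters exceed 200 GeV, or if the only light scalars besides the Higgs are gauge singlets, even massless ones. In the first case any jump of the Higgs field is smaller than $T/2$. The washout found earlier for individual models therefore extends to an infinite class of unified theories.

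## 1. Introduction

A hot plasma restores the electroweak (EW) symmetry [1], and sphalerons then violate $B+L$ rapidly [2]. Weak scale baryogenesis needs a first order transition that switches these processes off. The Higgs field must jump to a value with $\phi/T\gtrsim1.3$ [3], and this sets an upper limit on the Higgs mass.

Nanopoulos and Pois [4] applied this requirement to minimal supergravity. Their scan gave $m_h\lesssim32$ GeV, and they concluded that $B+L$ is washed out in unified models with the minimal particle content. The general MSSM was later found to allow $m_h\lesssim127$ GeV if one stop is lighter than about 120 GeV [5]. LHC Higgs data have since essentially closed that window [6].

Unification does not fix the particle content, however. Singlets and complete $SU(5)$ multiplets may be added, and both their scalars and their fermions [7] can strengthen the transition. This possibility has been examined numerically, one model at a time. Kanemura, Senaha and Shindou [8] added a pair of doublets and a pair of charged singlets and switched off their mixing. They found a strong transition for a Yukawa coupling above about 1.6, with a Landau pole below roughly 100 TeV. Chang and Huo [9] excluded a strong transition for one $5+\bar5+10+\overline{10}$ with degenerate masses and no singlets, using collider and precision data. These studies leave open whether many weaker couplings, or a suitable mixing pattern, can succeed while keeping unification.

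Here we show that they cannot, under the assumptions of Section 3. Supersymmetry places the sum of all squared Yukawa couplings of the Higgs in its anomalous dimension, so the absence of a Landau pole bounds that sum for any number of fields. We then show that the same traces control the thermal potential for arbitrary mixing. Perturbativity has been used in a similar way to bound the Higgs mass itself [10]. We know of no earlier bound on the transition that is uniform in the supersymmetric matter content. All numbers below come from closed-form expressions.

## 2. The EW Phase Transition and Washout of $B+L$

Let $V(\phi,T)$ be the one-loop potential of the light Higgs field in Landau gauge, with $V'(v,0)=0$, $V''(v,0)=m_h^2$ and $v=246.2$ GeV. Put $s=\phi^2$. For an even function $f$ define

$$\lambda[f]=\frac{d}{ds}\frac{f'}{\phi}=\frac{f''-f'/\phi}{2\phi^2}=\frac14\int_0^1dy\,(1-y^2)f''''(y\phi).\tag{2.1}$$

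If $U_i$ is the one-loop contribution of sector $i$, then

$$\lambda[V]=\frac{m_h^2}{2v^2}+\sum_i\Delta_i,\qquad \Delta_i=\lambda[U_i](\phi,T)-\lambda[U_i](v,0).\tag{2.2}$$

Our aim is an inequality, valid for $0<\phi\le v$, of the form

$$\lambda[V]\ge\lambda_0-\frac{3ET}{2\phi},\qquad\lambda_0=\frac{m_h^2}{2v^2}-\frac{\mathcal D}{16\pi^2}.\tag{2.3}$$

Suppose that $V$ has two local minima $0\le\phi_1<\phi_2\le v$. The quantity $V'/\phi$ is non-negative at the first and zero at the second. Hence $\int\lambda[V]\,ds\le0$ between them, and for $\lambda_0>0$

$$\phi_1+\phi_2\le 3ET/\lambda_0 .\tag{2.4}$$

The minima need not be degenerate, so this also covers supercooling.

We first collect the standard model terms. Take $n$ bosonic degrees of freedom with $m^2=b\phi^2$, and put $z=m/T$. They give $\Delta=(nb^2/16\pi^2)[\ln(\phi^2/v^2)-h(z)]$. For fermions $\Delta=-(nb^2/16\pi^2)[\ln(\phi^2/v^2)+h_F(z)]$. The Matsubara forms of these functions [11] imply

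$$h(z)=4\sum_{k\ge1}K_0(kz)\le\frac{2\pi}{z}+\ln\frac{z^2}{c_B},\qquad h_F(z)=4\sum_{k\ge1}(-1)^{k+1}K_0(kz)\le\ln\frac{c_F}{z^2}+az^2,\tag{2.5}$$

where $c_B=16c_F=16\pi^2e^{-2\gamma_E}=49.78$ and $a=7\zeta(3)/4\pi^2=0.2131$.

The term $2\pi/z$ comes from the static mode. For the transverse $W$ and $Z$ it gives the last term of (2.3), with $E=(2m_W^3+m_Z^3)/6\pi v^3=0.0064$. The longitudinal static modes are resummed [12], with Debye masses squared of at least $\frac{11}6g^2T^2$ and $\frac{11}6g'^2T^2$. They add at most $0.17+0.25$ to $\mathcal D$. With the running mass $m_t=163$ GeV, $n_W=6$ and $n_Z=3$,

$$\mathcal D_{SM}=\frac{12m_t^4}{v^4}\Big[\ln\frac{c_FT^2}{m_t^2}+\frac{a\,m_t^2\phi^2}{v^2T^2}\Big]-\sum_{W,Z}\frac{n_im_i^4}{v^4}\ln\frac{c_BT^2}{m_i^2}+0.42 .\tag{2.6}$$

We omit the light quarks and the Higgs and Goldstone loops. We return to the latter in Section 5.

## 3. Unified Supergravity with Extra Matter

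### 3.1 The models

The gauge group below $M_U=2\times10^{16}$ GeV is $SU(3)\times SU(2)\times U(1)$. The Higgs superfields $H_u,H_d$ are even under matter parity, and all other chiral superfields are odd. The colored matter is arbitrary. The colorless matter consists of any number of doublets $L_a$ of hypercharge $\pm\frac12$ and singlets $S_i$ of hypercharge $0$ or $\pm1$, with

$$W\supset (y_u)_{ai}\,H_u\!\cdot\!L_a\,S_i+(y_d)_{ai}\,H_d\!\cdot\!L_a\,S_i+\text{mass terms}.\tag{3.1}$$

This includes the ordinary leptons, right-handed neutrinos, and the colorless parts of $5+\bar5$ and $10+\overline{10}$.

We assume that the one-loop supersymmetric RG equations have no Landau pole between 1 TeV and $M_U$. The second Higgs doublet and all new colored states are heavy. Their effect on the quartic coupling is contained in $m_h$, and we drop corrections of order $v^2/M_{\rm heavy}^2$.

The colorless fermions, including charginos and neutralinos, have a mass matrix $\mathcal M=\mathcal M_0+\phi Y$ with $\mathcal M_0$ arbitrary. In a real basis the matter scalars have

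$$M^2(\phi)=K+\phi A+\phi^2(F+D),\qquad D=\frac{m_Z^2}{v^2}\cos2\beta\,(T_3-Q\sin^2\theta_W).\tag{3.2}$$

The $F$-term matrix has the eigenvalues of the matter block of $Y^\dagger Y$, each taken twice. We treat two cases.

**(a)** $K+\phi A+\phi^2F\ge m_*^2$ for all real $\phi$, with $m_*\ge200$ GeV.

Without $A$-terms, $B$-terms or $\mu$-induced mixing, this holds whenever the soft masses exceed $m_*$, whatever the vector-like masses are. For one pair with soft masses $m_{1,2}$ and left-right mixing parameter $X$, it reads $|X|\le(m_1^2-m_*^2)^{1/2}+(m_2^2-m_*^2)^{1/2}$.

**(b)** All matter scalars with gauge charges are heavy. The neutral singlets have $M^2=K+\phi^2B$ with $K\ge0$ and $B\ge0$, and no mass gap is assumed.

Exchange of the heavy doublets subtracts a positive matrix from the $F$-term, so $B\le F$ on the singlets. In both cases the assumption limits the size of the trilinear couplings.

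### 3.2 A sum rule from unification

Let $\tau=\ln(Q/1\,{\rm TeV})/16\pi^2$, so that $\tau_U=0.194$, and put $u=1-\tau/\tau_U$. At 1 TeV, allowing for the running due to the light fields, we take

$$0.40\le g^2\le0.45,\qquad0.127\le g'^2\le0.14,\qquad g_s^2\le1.15,\qquad y_t^2\ge0.70/\sin^2\beta .$$

Thresholds only raise the beta function coefficients. Each $1/g_i^2$ is therefore concave and positive on $[0,\tau_U)$, which gives $g_i^2(\tau)\le g_i^2(0)/u$. The coefficients at 1 TeV cannot exceed $1/(2\tau_Ug_i^2)$. This allows at most 13 light doublets and 12 light charged singlets.

Let $y$ be $y_u$ or $y_d$, and put $Z=y^\dagger y$ and $P_n={\rm Tr}\,Z^n$. The Yukawa parts of the anomalous dimensions [13] obey $\gamma_H\ge P_1+3z_t$, $\gamma_L\ge yy^\dagger$ and $\gamma_S\ge2Z$. Here $z_t$ is the largest squared up-type quark Yukawa coupling for $H_u$, and zero for $H_d$. The gauge parts add up to at most $\Gamma=3g^2+3g'^2$. Thus

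$$\frac{dP_n}{d\tau}\ge2n\big[(P_1+3z_t-\Gamma)P_n+3P_{n+1}\big].\tag{3.3}$$

For $0\le\alpha\le\frac16$ define $N^2=12(1-3\alpha)(P_2+\alpha P_1^2)$. Since $P_3\ge P_2^2/P_1$, Eq. (3.3) gives $d\ln N/d\tau\ge2(P_1+3P_2/P_1+3z_t-\Gamma)$. We also have

$$(P_1+3P_2/P_1)^2-N^2=\big[(1-6\alpha)P_1-3P_2/P_1\big]^2\ge0 .$$

It follows that

$$dN/d\tau\ge2N(N+3z_t-\Gamma).\tag{3.4}$$

The same inequality holds for $N=4\|Z\|$, by the equation for the largest eigenvalue. Since $N$ stays finite up to $\tau_U$,

$$\frac1{N(0)}\ge2\tau_U\int_0^1du\,u^p\exp\!\int_0^\tau 6z_t\,d\tau',\qquad p=2\tau_U\times1.77=0.687 .\tag{3.5}$$

For $H_d$ this gives $N(0)\le(1+p)/2\tau_U\le4.35$.

For $H_u$ we use $dz_t/d\tau\ge2z_t(6z_t-7.69/u)$, where $7.69$ bounds $\frac{16}3g_s^2+3g^2+\frac{13}9g'^2$ at 1 TeV. With $p_t=2\tau_U\times7.69=2.984$, integration gives

$$\exp\!\int_0^\tau6z_t\,d\tau'\ge\Big[1-\frac{12\tau_Uz_t(0)}{1+p_t}\big(1-u^{1+p_t}\big)\Big]^{-1/2}.$$

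Jensen's inequality in (3.5) then yields $N(0)\le4.35\,(1-0.287/\sin^2\beta)^{1/2}$, where $0.287$ is $12\tau_U\times0.70/(2+p+p_t)$.

The two Higgs fields couple to different components of the doublets. The light Higgs therefore sees

$$Z=\sin^2\!\beta\;y_u^\dagger y_u+\cos^2\!\beta\;y_d^\dagger y_d ,$$

and from now on $P_n$ and $N$ refer to this matrix. Each $N$ is a norm on positive matrices, so for every $\beta$

$$N\le4.35\Big[\sin^2\!\beta\,\big(1-0.287/\sin^2\!\beta\big)^{1/2}+\cos^2\!\beta\Big]\le4.35\,(1-0.287/2)<3.73 .$$

Finally we use $kP_1\le\alpha P_1^2+k^2/4\alpha$ with $\alpha=k/(3.73+3k)$. The result is the sum rule

$$P_2+kP_1\le\frac{(3.73+3k)^2}{12}\quad(0\le k\le1.2),\qquad P_1\le3.73,\qquad\|Z\|\le0.933 .\tag{3.6}$$

It does not depend on the number of fields.

## 4. The One-Loop Potential with Arbitrary Mixing

### 4.1 A trace inequality

Let $M^2=K+\phi A+\phi^2B$, and let $C\ge0$ be a matrix with $M^2+\phi^2C\ge m_*^2$ for all real $\phi$. Define

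$$c_t(\phi)={\rm Tr}\cos\big(t\sqrt{M^2-m_*^2}\big),\qquad\mathcal S_n={\rm Tr}(B+2C)^n,\qquad\sigma^2=\|C\| .$$

Gauge invariance makes $c_t$ even in $\phi$. We claim that for $t,\phi\ge0$

$$|\partial_\phi^{2n}c_t|\le\mathcal S_n\,t^{2n}e^{\sigma t\phi}.\tag{4.1}$$

A Hermitian matrix polynomial of degree two that is non-negative on the real line equals $L^\dagger L$ with $L=L_0+\phi L_1$ [14]. The degenerate case follows by adding $\epsilon(1+\phi^2)$ and letting $\epsilon\to0$. Applying this to $M^2+\phi^2C-m_*^2$ gives $L_1^\dagger L_1=B+C$. Now set

$$\mathcal H=\begin{pmatrix}0&L^\dagger&i\phi\sqrt C\\L&0&0\\i\phi\sqrt C&0&0\end{pmatrix}.$$

The first diagonal block of $\mathcal H^2$ is $M^2-m_*^2$, so $c_t=\frac12{\rm Tr}\cos t\mathcal H+$ const.

The matrix $\mathcal H$ is linear in $\phi$, and the $2n$-th powers of the singular values of $\partial_\phi\mathcal H$ sum to $2\mathcal S_n$. Its anti-Hermitian part has norm $\sigma\phi$, so $\|e^{\pm it\mathcal H}\|\le e^{\sigma t\phi}$. Duhamel's formula and Hölder's inequality now give (4.1). This last step is standard in operator perturbation theory [15].

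For fermions we take $L=\mathcal M$ and $C=m_*=0$. We include a factor 2 for spin in $c_t$, so that $\mathcal S_n=2{\rm Tr}(Y^\dagger Y)^n$.

### 4.2 Scalars with a mass gap

In proper-time form,

$$U=-\frac1{32\pi^2}\sum_{k\in\mathbb Z}\int_0^\infty \frac{dw}{w^3}\,e^{-k^2/4wT^2}\,{\rm Tr}\,e^{-wM^2}.$$

Insert $e^{-wx^2}=(\pi w)^{-1/2}\int_0^\infty dt\,e^{-t^2/4w}\cos tx$ and integrate over $w$. For $\sigma v<m_*$ this gives

$$U=-\frac3{4\pi^2}\sum_{k\in\mathbb Z}\int_0^\infty dt\;c_t\,\frac{\chi(m_*r_k)}{r_k^5},\qquad r_k^2=t^2+\frac{k^2}{T^2},\qquad\chi(x)=e^{-x}\Big(1+x+\frac{x^2}3\Big).\tag{4.2}$$

The term $k=0$ is the vacuum part. Its divergence is a quartic polynomial, which drops out of $\Delta$.

For the thermal part, (2.1) and (4.1) give

$$|\lambda[c_t]|\le\mathcal S_2t^4\sum_{j\ge0}\frac{(\sigma t\phi)^j}{2\,j!\,(j+1)(j+3)} .$$

Since $3\chi(m_*r)/r^5=(t^{-1}\partial_t)^2(e^{-m_*r}/r)$, two integrations by parts cancel the factor $(j+1)(j+3)$. The thermal part of $16\pi^2|\Delta|$ is therefore at most $4\mathcal S_2\sum_{k\ge1}\int_0^\infty dt\,e^{\sigma t\phi-m_*r_k}/r_k$. Substituting $t=(k/T)\sinh\eta$ and shifting $\eta$ by $\delta$ bounds this by $\mathcal S_2\Theta$, where

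$$\Theta=h(\tilde m/T)+\frac{4\delta}{e^{\tilde m/T}-1},\qquad\tilde m^2=m_*^2-\sigma^2\phi^2,\qquad\tanh\delta=\frac{\sigma\phi}{m_*}.\tag{4.3}$$

For the vacuum part we integrate (4.1) with $n=3$ twice, using $c_t^{(5)}(0)=0$:

$$\big|\lambda[c_t](v)-\lambda[c_t](\phi)\big|\le\mathcal S_3\sum_{j\ge0}\frac{\sigma^jt^{j+6}\,(v^{j+2}-\phi^{j+2})}{2\,(j+2)!\,(j+3)(j+5)} .\tag{4.4}$$

Now use

$$\int_0^\infty t^{j+1}\chi(m_*t)\,dt=\frac{(j+1)!\,(j+3)(j+5)}{3m_*^{j+2}},\qquad v^{j+2}-\phi^{j+2}\le\frac{j+2}2\,v^j(v^2-\phi^2).$$

The series becomes geometric, and altogether

$$16\pi^2|\Delta_{\rm scalars}|\le\mathcal S_2\,\Theta+\mathcal S_3\,\frac{v^2-\phi^2}{m_*(m_*-\sigma v)} .\tag{4.5}$$

### 4.3 Fermions of any mass

The analogue of (4.2) is

$$U=\frac3{4\pi^2}\int_0^\infty dt\,c_t\,\frac{\theta(t)}{t^5},\qquad\theta=\sum_{k\in\mathbb Z}(-1)^k\frac{t^5}{r_k^5}=\frac43\,Tt\sum_{l\ge0}(\omega_lt)^2K_2(\omega_lt),$$

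with $\omega_l=(2l+1)\pi T$. The second form follows by Poisson summation. The two forms show that $0\le1-\theta\le\min\{1,\,2t^5/r_1^5\}$ and $\int_0^\infty t\,\theta\,dt=5a/T^2$.

We split $\Delta$ into a change from $\phi$ to $v$ at fixed $T$, and a change from $T$ to zero at $\phi=v$. By (4.4) with $\sigma=0$, the first is at most $a\mathcal S_3(v^2-\phi^2)/T^2$ in units of $1/16\pi^2$.

In the second the weight is $1-\theta$. We use $|\lambda[c_t](v)|\le\mathcal S_2t^4/6$ for $t<5/v$, and $|\lambda[c_t](v)|\le\mathcal S_1t^2/v^2$ for $t>5/v$. The two bounds on $1-\theta$ cross at $tT=1.769$, and the region below that point contributes 0.98 to $2\int(1-\theta)\,dt/t$. Hence

$$16\pi^2|\Delta_{\rm fermions}|\le J\,\mathcal S_2+0.24\,\mathcal S_1+a\,\mathcal S_3\frac{v^2-\phi^2}{T^2},\qquad J=\max\Big\{1,\ \ln\frac{21.5\,T^2}{v^2}\Big\}.\tag{4.6}$$

### 4.4 Singlets without a mass gap

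In case (b) the static modes must be resummed. The Higgs loop gives them a thermal mass matrix $BT^2/3$, and fermion loops only add to it. We divide $\Delta$ into three pieces.

The resummed static modes contribute $-T\int\frac{d^3p}{(2\pi)^3}{\rm Tr}(GB)^2$. Their propagator obeys $G\le[p^2+(s+T^2/3)B]^{-1}$, so this piece is at least $-T\,{\rm Tr}B^{3/2}/(8\pi\sqrt{s+T^2/3})$.

The thermal part with its static term removed is the trace of a convex function of $M^2$, because $h(z)\le2\pi/z$. It is therefore convex in $s$, and its contribution is non-negative.

The vacuum part obeys $d\lambda/ds=2\int\frac{d^4p}{(2\pi)^4}{\rm Tr}(GB)^3\le{\rm Tr}B^2/(16\pi^2s)$, now with $G\le(p^2+sB)^{-1}$. Adding the three pieces,

$$-16\pi^2\Delta_{\rm singlets}\le\ell(s)={\rm Tr}B^2\,\ln\frac{v^2}s+\frac{2\pi T\,{\rm Tr}B^{3/2}}{\sqrt{s+T^2/3}} .\tag{4.7}$$

## 5. Results

As a check, consider an unmixed scalar with $M^2=m_*^2+b\phi^2$. The thermal term of (4.5) is then exact at $\phi=0$, and the vacuum term is exact to leading order in $bv^2/m_*^2$.

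We now insert the sum rule. The matter fermions contribute $2^{2-n}P_n$ to $\mathcal S_n$. Charginos and neutralinos contribute at most $4(2m_W^2/v^2)^n+4(m_Z^2/v^2)^n$. For the fermions, therefore,

$$\mathcal S_1\le2P_1+1.41,\qquad\mathcal S_2\le P_2+0.26,\qquad\mathcal S_3\le0.6 .\tag{5.1}$$

### 5.1 Case (a)

We take $C$ to be the negative part of $D$. Then $B+2C=F+|D|$ and $\sigma^2\le m_Z^2/2v^2=0.0686$. For any two fields joined by a Yukawa coupling, the values of $|D|$ add up to at most 0.0686. Together with the field count of Section 3.2, this gives for the scalars

$$\mathcal S_1\le2P_1+3.51,\qquad\mathcal S_2\le P_2+0.138P_1+0.19,\qquad\mathcal S_3\le0.536\,\mathcal S_2 .\tag{5.2}$$

Let $\mathcal D_1$ bound, for all $\phi\le v$, the sum of $\mathcal D_{SM}$ and the last term of (4.6). Let $\bar\Theta$ similarly bound the right side of (4.5) divided by $\mathcal S_2$. Then (2.3) holds with

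$$\mathcal D=\mathcal D_1+J(P_2+0.26)+0.24(2P_1+1.41)+\bar\Theta\,(P_2+0.138P_1+0.19).\tag{5.3}$$

To evaluate $\bar\Theta$, put $\rho=\phi/v$. The function $h(\tilde m/T)$ is convex in $\rho^2$ and $\delta$ is convex in $\rho$, so both lie below their chords. For $m_*=200$ GeV and $T=190$ GeV, Eq. (2.5) gives

$$2.164+0.227\rho^2+0.783\rho+1.199(1-\rho^2)\le3.53 .$$

Then $\mathcal D=5.10+6.08\,(P_2+0.159P_1)$, which is below 14.1 by (3.6). The other columns of the table follow in the same way, with $m_h=125$ GeV.

| $m_*$ (GeV) | 200 | 200 | 300 | 300 |
|---|---|---|---|---|
| $T$ (GeV) | 50 | 190 | 190 | 246.2 |
| $\mathcal D_1$ | 2.46 | 3.42 | 3.42 | 4.41 |
| $J$ | 1 | 2.55 | 2.55 | 3.07 |
| $\bar\Theta$ | 1.67 | 3.53 | 1.49 | 2.20 |
| $\mathcal D\le$ | 8.0 | 14.1 | 10.8 | 13.7 |
| $\lambda_0\ge$ | 0.078 | 0.039 | 0.060 | 0.042 |

At fixed $\phi$, every term in (2.6), (4.5) and (4.6) is convex in $\ln T$. For $h$ this follows from Bessel's equation, and for $1/(e^z-1)$ from $z\coth(z/2)>1$. It is therefore enough to check the ends of a temperature interval. Eq. (2.4) now gives

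$$\phi_1+\phi_2<0.5\,T\qquad\text{for }50\le T\le190\text{ GeV}.\tag{5.4}$$

For $m_*\ge300$ GeV the same bound holds up to $T=v$, so even the weaker criterion $\phi/T\ge1$ cannot be met.

### 5.2 Case (b)

Here ${\rm Tr}B\le P_1$ and ${\rm Tr}B^2\le P_2/2$. Hence ${\rm Tr}B^{3/2}\le(P_1P_2/2)^{1/2}\le0.637P_2+0.197P_1$.

Suppose that two minima exist with $\phi_2\ge1.3T$. Both $\ell(s)$ and $3ET/2\phi$ decrease with $s$. Their mean values between the minima are thus at most their means over $[0,s_0]$, with $s_0=(1.3T)^2$. These means are $3E/1.3=0.0148$ and

$$\bar\ell={\rm Tr}B^2\Big(1+\ln\frac{v^2}{s_0}\Big)+\frac{4\pi T\,{\rm Tr}B^{3/2}}{\sqrt{s_0+T^2/3}+T/\sqrt3}.\tag{5.5}$$

Replace the last term of (5.3) by $\bar\ell$. At $T=190$ GeV this gives $\mathcal D\le4.43+7.06P_2+1.72P_1\le16.2$, and at $T=50$ GeV it gives $\mathcal D\le14.6$. The bound is again convex in $\ln T$.

The mean of $\lambda[V]$ between the minima is then at least $0.1288-0.1026-0.0148>0$. This contradicts Section 2, so no such pair of minima exists for $50\le T\le190$ GeV.

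### 5.3 Higher and lower temperatures

Above 190 GeV, every $\phi\le v$ has $\phi/T<1.3$. It remains to exclude a transition delayed below 50 GeV.

At $T=50$ GeV the slope $V'(v)/v$ is purely thermal. By (4.1) with $n=1$, the fermions contribute at most $\mathcal S_1T^2/24$. The scalars of case (a) contribute at most $0.7\,\mathcal S_1T^2/12$, since $e^{\sigma vr}\chi(m_*r)\le0.7$ for $r\ge1/T$. The singlets of case (b) contribute at most $P_1T^2/12$, and resummation only lowers the slope. Adding the top quark and the gauge bosons,

$$V'(v)/v\le1.32\,T^2=3300\ {\rm GeV}^2 .$$

In case (a), $\lambda_0\ge0.078$ at this temperature. In case (b), Eq. (5.5) with $s_0=v^2$ gives $\mathcal D\le8.5$, so the mean of $\lambda_0$ over any interval $[s,v^2]$ is at least 0.075. For $0<\phi\le1.3T=65$ GeV we then have, in ${\rm GeV}^2$,

$$V'(\phi)/\phi\le3300-0.075\,(v^2-65^2)+3ETv<-690 .\tag{5.6}$$

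Thus the field has already passed $1.3T$ when the temperature reaches 50 GeV.

### 5.4 Washout

Sections 5.1–5.3 establish our main result.

> *In every model of Section 3 with $m_h=125$ GeV, the one-loop potential on $0\le\phi\le v$ admits no first order transition from a phase with $\phi/T<1.3$ to a phase with $\phi/T\ge1.3$.*

Sphalerons therefore freeze out gradually, and $B+L$ is washed out. Expressed as a Higgs mass limit, a baryon-preserving transition between 50 and 190 GeV would require $m_h<113$ GeV in case (a) and $m_h<120$ GeV in case (b).

We can also restore the static Higgs and Goldstone terms. When the origin is locally stable they add at most $(3+3\sqrt3)(m_h^2/2v^2)^{3/2}/12\pi=0.0101$ to $E$. Case (a) then still gives $\phi_2/T<1.27$. Our margin in case (b) is too small to absorb this addition.

For $m_*\ge300$ GeV the lattice results allow a stronger inference. At leading order in dimensional reduction, the quartic coupling $\lambda_3/T$ is $\lambda[V]$ at $\phi=0$ with the transverse static term removed. For $50\le T\le190$ GeV the table gives $\lambda_3/g_3^2\ge0.060/0.45>0.13$, where $g_3^2\simeq g^2T$. The first order line ends at $\lambda_3/g_3^2\simeq0.10$ [16], so to this order the transition is a crossover. This inference depends on the accuracy of the reduction and is not part of the result proved above.

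## 6. The Minimal Supergravity Scenario

At large $\tan\beta$ the staus of the minimal model violate condition (a), because $X_\tau=A_\tau-\mu\tan\beta$ is large. Eq. (4.5) still applies with a different $C$.

Take $\tan\beta\ge1$, slepton soft masses above $m_*=200$ GeV, and no extra matter, and neglect the electron and muon Yukawa couplings. The choice $C=\frac14$ on the four real stau fields is allowed whenever

$$|X_\tau|\le\frac{v}{2m_\tau}\Big[(m_L^2-m_*^2)^{1/2}+(m_R^2-m_*^2)^{1/2}\Big],\qquad \frac v{2m_\tau}\simeq69 .\tag{6.1}$$

The staus then have $\sigma=\frac12$, $\mathcal S_2\le1.16$ and $\mathcal S_3\le0.538\,\mathcal S_2$. This gives $\bar\Theta\le5.52$ at 190 GeV and $\bar\Theta\le2.69$ at 50 GeV. The other sleptons have $\mathcal S_2\le0.04$, and the $P_n$ are negligible.

We find $\mathcal D\le11.0$ at 190 GeV and $\mathcal D\le6.3$ at 50 GeV. The estimate (5.6) also holds: for the staus the factor 0.7 becomes 2.3, but $\mathcal S_1\le2.2$. Hence $\phi_1+\phi_2<0.33\,T$ throughout the region (6.1), for any chargino and neutralino masses. For heavy squarks and heavy $m_A$, this gives the conclusion of Ref. [4] at the measured Higgs mass, without a scan and without universal soft terms.

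## 7. Conclusions

We have extended the washout of $B+L$ from minimal supergravity to unified models with any number of singlets and vector-like leptons. The sum rule (3.6) limits the total coupling of the Higgs to these fields. The inequalities (4.5)–(4.7) show that mixing cannot overcome this limit under the stated assumptions. Such models must therefore produce $B-L$, or another charge that sphalerons conserve, or else produce baryons after sphaleron freeze-out.

The result concerns the one-loop potential along the light Higgs direction with $\phi\le v$. It does not cover a light second doublet, light colored states, or trilinear couplings beyond the ranges stated. It also leaves open spectra in which some scalar mass parameter is below 200 GeV while a matter scalar with gauge charges has not decoupled. New gauge interactions and fields that acquire expectation values lie outside our class, and a singlet of the latter kind is known to permit a strong transition [17].
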